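\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic vertex operator algebras]{Uniqueness of holomorphic vertex
operator algebras in arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strongly regular holomorphic vertex operator algebra of any
central charge $c$ is uniquely determined by its subspace of weight at most
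$c/4$, together with the products on this subspace. The linear growth in $c$
cannot be improved. The main step is a sharp form of $C_2$-cofiniteness: Zhu's
$C_2$-algebra vanishes above weight $c/4$, and this bound is attained for every
$c$. No unitarity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

A strongly regular holomorphic vertex operator algebra (VOA) of central charge
$24$ is determined by its weight one Lie algebra. The possible Lie algebras were
listed by Schellekens \cite{Sc} (see also \cite{EMS}). Most of the cases with
$V_1\neq0$ were settled by the reverse orbifold method of Lam and Shimakura
\cite{LS}, and a uniform proof is given in \cite{MS}. The remaining case $V_1=0$
is treated in the recent preprint \cite{DJJR}.

In higher central charge the weight one Lie algebra is not enough. There are more
than $10^7$ even unimodular lattices of rank $32$ without roots \cite{Ki}, and
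their VOAs share both the weight one Lie algebra and the character. It is
therefore natural to ask how much of a holomorphic VOA is needed to determine it.
Constraints on $V_1$ in central charge $32$ are studied in \cite{AMM}, and
partition functions of all genera are studied as invariants in \cite{CC}. In this
article, we answer the question in every central charge, up to a constant factor
in the weight.

For an integer $N\ge2$, set $V_{\le N}=\bigoplus_{n\le N}V_n$. By an
\emph{isomorphism of truncations} $\varphi\colon V_{\le N}\to V'_{\le N}$, we
mean a graded linear bijection which preserves the vacuum vector and the
conformal vector and satisfies
\[
\varphi(u_{(i)}v)=\varphi(u)_{(i)}\varphi(v)
\]
whenever $u,v$ are homogeneous and $\wt u$, $\wt v$ and $\wt u+\wt v-i-1$ are at
most $N$. Recall that the central charge of a non-trivial strongly regular
holomorphic VOA is a positive multiple of $8$. The main theorem is as follows.

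\begin{theorem}\label{Thm:main}
Let $c$ be a positive multiple of $8$.
\begin{enumerate}[{\rm (1)}]
\item Let $V$ and $V'$ be strongly regular holomorphic VOAs of central charge
$c$. Then every isomorphism of truncations $V_{\le c/4}\to V'_{\le c/4}$ extends
uniquely to an isomorphism of VOAs $V\to V'$.
\item If $c\ge48$, then there exist two non-isomorphic strongly regular
holomorphic VOAs of central charge $c$ whose truncations at weight
$\lfloor c/16\rfloor-1$ are isomorphic.
\end{enumerate}
\end{theorem}

The character of $V$ is determined by the weights up to $c/24$. By (2), these
weights do not determine the VOA structure when $c$ is large.

Part (1) rests on a structural result. Let $C_2(V)$ be the span of the vectors
$u_{(-2)}v$ with $u,v\in V$. The $C_2$-cofiniteness of $V$ says that
$V_n\subset C_2(V)$ for large $n$, without saying how large. We determine the
optimal bound.

\begin{theorem}\label{Thm:C2}
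Let $V$ be a strongly regular holomorphic VOA of central charge $c>0$. Then
\[
V_n\subset C_2(V)\qquad\text{for all } n>c/4 .
\]
In particular, $V$ is strongly generated by $V_{\le c/4}$. For
$V=V_{E_8}^{\otimes c/8}$, the space $V_{c/4}$ is not contained in $C_2(V)$.
\end{theorem}

The closest earlier results concern particular VOAs. The quotient $V/C_2(V)$ is
studied in many examples, including $V_{E_8}$, in \cite{GG}. For VOAs of
moonshine type it is analyzed in \cite{Mi}. The moonshine VOA is characterized by
its Griess algebra in \cite{DGL} and by $V/C_2(V)$ in \cite{Mi}. The relation
between the nilpotency of the conformal vector in $V/C_2(V)$ and modular
differential equations goes back to \cite{Zh} and is examined in \cite{GK}.

Let us explain the idea of the proof. Let $w\in V_n$ be orthogonal to $C_2(V)$.
Then no mode of $w$ connects $V_b$ with $V_a$ unless $a+b\ge n$. We place $w$ and
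a vector dual to it at two points of an elliptic curve which differ by a half
period. If $w$ is primary, the two-point function, multiplied by $\eta^c$, is a
modular form of weight $2n+c/2$ for $\Gamma_0(2)$. It is non-zero at one cusp and
vanishes to order at least $n$ at the other, so the valence formula gives
$n\le c/4$. This comparison of two cusps is in the spirit of Elkies' argument for
unimodular lattices \cite{El}. If $w$ is not primary, the modular form is
replaced by a polynomial with modular coefficients, and we prove a valence
inequality for such polynomials which gives the same bound. Theorem
\ref{Thm:main} (1) then follows by counting zeros and poles of four-point
functions on the sphere, a count familiar from the study of $W$-algebras
\cite{Bo}.

We do not determine the best constant in Theorem \ref{Thm:main}, which lies
between $1/16$ and $1/4$. We also do not list the holomorphic VOAs of any new
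central charge. For $c=24$ the theorem uses weights up to $6$, so it does not
replace the finer results quoted above.

The article is arranged as follows. Section 2 collects known facts. In Section 3,
we study the orthogonal complement of $C_2(V)$. Section 4 deals with modular
forms for $\Gamma_0(2)$. Theorem \ref{Thm:C2} is proved in Section 5, and the two
parts of Theorem \ref{Thm:main} are proved in Sections 6 and 7.

\begin{center}
{\bf Notations}
\begin{small}
\begin{longtable}{ll}
$\langle\cdot|\cdot\rangle$& the invariant bilinear form with
$\langle\1|\1\rangle=1$.\\
$E_4$, $E_6$& the Eisenstein series of level one with constant term $1$.\\
$\eta$& the Dedekind eta function.\\
$f^S$& the function $\tau^{-k}f(-1/\tau)$, for $f$ of weight $k$.\\
$K$& the orthogonal complement of $C_2(V)$ in $V$.\\
$M_k(2)$& the space of holomorphic modular forms of weight $k$ for
$\Gamma_0(2)$.\\
$o(v)$& the mode $v_{(\wt v-1)}$, extended linearly in $v$.\\
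$q$, $y$& $e^{2\pi\sqrt{-1}\tau}$ and $e^{2\pi\sqrt{-1}z}$, where $\tau\in\HH$
and $z\in\C$.\\
$V_{[k]}$& the subspace of weight $k$ for Zhu's second grading.
\end{longtable}
\end{small}
\end{center}

\section{Preliminary}

We follow \cite{FHL} for VOAs. We write $Y(a,z)=\sum_i a_{(i)}z^{-i-1}$ and
$L(k)=\omega_{(k+1)}$, where $\omega$ is the conformal vector. A VOA is
\emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of
CFT-type. It is \emph{holomorphic} if, in addition, it has no irreducible module
other than itself.

\subsection{Invariant form and correlation functions}
Let $V$ be a self-dual VOA of CFT-type. It has a non-degenerate symmetric
invariant bilinear form, unique once we require $\langle\1|\1\rangle=1$
(\cite{Li1}). Distinct weight spaces are orthogonal. For homogeneous $a$, the
adjoint of $a_{(i)}$ is
\begin{equation}\label{Eq:adj}
a_{(i)}^*=(-1)^{\wt a}\sum_{l\ge0}\frac{1}{l!}
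\bigl(L(1)^la\bigr)_{(2\wt a-l-i-2)} .
\end{equation}
In particular, $L(k)^*=L(-k)$. We will also use the commutator formula
\begin{equation}\label{Eq:comm}
[u_{(i)},v_{(j)}]=\sum_{l\ge0}\binom{i}{l}(u_{(l)}v)_{(i+j-l)} .
\end{equation}
A matrix coefficient of a product of vertex operators is an expansion of a
rational function. Changing the order of the operators, or replacing a product by
an iterate, gives another expansion of the same rational function
(\cite[Section 3]{FHL}).

\subsection{Trace functions}
Following \cite{Zh}, in the normalization of \cite{DLM}, set
\[
Y[u,\zeta]=Y(e^{\zeta L(0)}u,e^\zeta-1)=\sum_m u[m]\zeta^{-m-1}.
\]
This is a second VOA structure on $V$. Its grading $V=\bigoplus_k V_{[k]}$ is
given by the operator
\begin{equation}\label{Eq:L0}
L[0]=L(0)+\sum_{k\ge1}\frac{(-1)^{k-1}}{k(k+1)}L(k).
\end{equation}
Thus $V_{[k]}\subset\bigoplus_{n\le k}V_n$, and the projection $V_{[k]}\to V_k$
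is bijective. If $u\in V_{[k]}$ and $v\in V_{[l]}$, then
$u[m]v\in V_{[k+l-m-1]}$.

For the rest of this section, $V$ is strongly regular and holomorphic, of central
charge $c$. For $u,v\in V$, define
\begin{align*}
Z(v,\tau)&=\tr_V o(v)q^{L(0)-c/24},\\
F(u,v;z,\tau)&=\tr_V Y(y^{L(0)}u,y)Y(v,1)q^{L(0)-c/24}.
\end{align*}

\begin{theorem}[\cite{Zh}; see also \cite{DLM,DM}]\label{Thm:Zhu}
We have $c\in8\Z$. For $v\in V_{[k]}$, the function $\eta(\tau)^cZ(v,\tau)$ is a
holomorphic modular form of weight $k+c/2$ for $SL_2(\Z)$.
\end{theorem}

\begin{proposition}[{\cite[Section 4]{Zh}}; see also \cite{MT}]\label{Prop:two}
Let $u,v\in V$.
\begin{enumerate}[{\rm (1)}]
\item The series $F(u,v;z,\tau)$ converges absolutely for $1<|y|<|q|^{-1}$. It
extends to a meromorphic function on $\C\times\HH$. This function is periodic in
$z$ under $\Z+\Z\tau$ and holomorphic for $z\notin\Z+\Z\tau$.
\item Its Laurent expansion at $z=0$ is
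$\sum_m Z(u[m]v,\tau)(2\pi\sqrt{-1}z)^{-m-1}$.
\item For $|q|<|y|<|q|^{-1}$ and $y\ne1$, it equals
$\sum_{a\ge0}f_a(y)q^{a-c/24}$. Here $f_a$ is the rational function whose
expansion in $|y|>1$ is the trace of the block of $Y(y^{L(0)}u,y)Y(v,1)$ from
$V_a$ to $V_a$.
\end{enumerate}
\end{proposition}

Note that (3) can be read off from Zhu's recursion formula
\[
F(u,v;z,\tau)=\tr_V o(u)o(v)q^{L(0)-c/24}
+\sum_{m\ge1}\frac{Z(u[m]v,\tau)}{m!}\sum_{r\ne0}\frac{r^my^{-r}}{1-q^r}.
\]
Indeed, the sum over $m$ is finite. In each inner sum, the coefficient of $q^0$
is a rational function of $y$ with its only pole at $y=1$, and the remainder
converges for $|q|<|y|<|q|^{-1}$.

\section{The orthogonal complement of $C_2(V)$}

In this section, $V$ is any self-dual VOA of CFT-type. Let
$K=\bigoplus_nK_n$ be the orthogonal complement of $C_2(V)$. Then
$V_n\subset C_2(V)$ if and only if $K_n=0$. Since
$(L(-1)u)_{(-i)}=i\,u_{(-i-1)}$, we have $u_{(i)}V\subset C_2(V)$ for all
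$i\le-2$.

The following lemma is a basic property of Li's filtration \cite{Li2}.

\begin{lemma}\label{Lem:mon}
Let $v^1,\dots,v^r$ be homogeneous vectors. If the monomial
$v^1_{(i_1)}\cdots v^r_{(i_r)}\1$ has weight greater than $\sum_k\wt v^k$, then
it belongs to $C_2(V)$.
\end{lemma}

\begin{proof}
We use induction on $r$. By assumption $\sum_k(-i_k-1)>0$, so $i_k\le-2$ for some
$k$. Move this mode to the left end by \eqref{Eq:comm}. The reordered monomial
lies in $C_2(V)$. In each commutator term, two vectors $u,v$ are replaced by one
vector $u_{(l)}v$ with $l\ge0$, whose weight is less than $\wt u+\wt v$. These
terms lie in $C_2(V)$ by induction.
\end{proof}

\begin{lemma}\label{Lem:K}
We have $L(1)K=0$, $L(2)K\subset K$, and $L(k)K=0$ for $k\ge3$. Moreover,
$e^{-L(2)/12}w\in V_{[m]}$ for every $w\in K_m$.
\end{lemma}

\begin{proof}
The space $C_2(V)$ contains $L(-1)v=v_{(-2)}\1$ and $L(-k)v=\omega_{(1-k)}v$ for
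all $v\in V$ and $k\ge3$. By \eqref{Eq:comm}, it is stable under
$L(-2)=\omega_{(-1)}$. Taking adjoints, we obtain the first assertion.

By \eqref{Eq:L0}, it follows that $L[0]=L(0)-L(2)/6$ on $K$. Since
$[L(0),L(2)]=-2L(2)$, we have
\[
L[0]e^{\alpha L(2)}w
=e^{\alpha L(2)}\Bigl(m-\bigl(2\alpha+\tfrac16\bigr)L(2)\Bigr)w
\]
for $\alpha\in\C$. Now take $\alpha=-1/12$.
\end{proof}

\begin{proposition}\label{Prop:vanish}
Let $w\in K_m$, $x\in V_a$ and $x'\in V_b$, and let $v$ be homogeneous.
\begin{enumerate}[{\rm (1)}]
\item If $a+b<m$, then $\langle x|Y(w,z)x'\rangle=0$.
\item If $a+b+\wt v<m$, then $\langle x|Y(w,z_1)Y(v,z_2)x'\rangle=0$.
\item If $\wt v=m$, then
$\langle\1|Y(w,z_1)Y(v,z_2)\1\rangle=(-1)^m\langle w|v\rangle(z_1-z_2)^{-2m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the span of all monomials $v^1_{(i_1)}\cdots v^r_{(i_r)}\1$ with
$\sum_k\wt v^k<m$. By Lemma \ref{Lem:mon}, $\langle w|E\rangle=0$. The identity
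\[
[L(1),u_{(i)}]=(2\wt u-i-2)u_{(i+1)}+(L(1)u)_{(i)}
\]
shows that $L(1)E\subset E$. Hence $\langle L(-1)^pw|E\rangle=0$ for all
$p\ge0$.

Since $L(1)w=0$, formula \eqref{Eq:adj} gives $w_{(i)}^*=(-1)^mw_{(2m-i-2)}$.
Thus $w_{(i)}^*\1$ is a multiple of some $L(-1)^pw$, and so
\[
\langle\1|Y(w,z)Y(v^1,z_1)\cdots Y(v^r,z_r)\1\rangle=0
\qquad\text{if }\sum_k\wt v^k<m .
\]
The same vanishing holds for every order of the vertex operators, because all
orders give expansions of one rational function.

Write $x'=x'_{(-1)}\1$ and
$\langle x|\,\cdot\,\rangle=\langle\1|x_{(-1)}^*\,\cdot\,\rangle$. By
\eqref{Eq:adj}, $x_{(-1)}^*$ is a linear combination of modes of vectors of
weight at most $a$. This proves (1) and (2).

For (3), translation invariance identifies the left side with
$\langle\1|Y(w,z_1-z_2)v\rangle$. Only the mode $w_{(2m-1)}$ contributes, and
$\langle\1|w_{(2m-1)}v\rangle=(-1)^m\langle w|v\rangle$.
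\end{proof}

\section{Modular forms for $\Gamma_0(2)$}

The group $\Gamma_0(2)$ has index $3$ in $SL_2(\Z)$. Its cusps $\infty$ and $0$
have widths $1$ and $2$. Hence $f\in M_k(2)$ has expansions $f\in\C[[q]]$ and
$f^S\in\C[[q^{1/2}]]$. Let $\ord$ denote the least exponent of $q$ in such a
series. The valence formula gives
\begin{equation}\label{Eq:val}
\ord f+2\ord f^S\le\frac k4\qquad(0\ne f\in M_k(2)).
\end{equation}

\subsection{Two-point functions at a half period}
Let $V$ be a strongly regular holomorphic VOA of central charge $c$. For
$u,v\in V$, set
\[
G(u,v)=\eta(\tau)^cF(u,v;1/2,\tau),\qquad
H(u,v)=\eta(\tau)^cF(u,v;-\tau/2,\tau).
\]
These are holomorphic functions on $\HH$, and they are bilinear in $u$ and $v$.

By Proposition \ref{Prop:two} (3),
\begin{equation}\label{Eq:G}
G(u,v)=\prod_{r\ge1}(1-q^r)^c\sum_{a\ge0}f_a(-1)q^a .
\end{equation}
Let $T_{a,b}(u,v)$ be the trace of the composite $V_a\to V_b\to V_a$, where the
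first map is the block of $Y(v,1)$ and the second is the block of $Y(u,1)$. Then
$F=\sum_{a,b}T_{a,b}(u,v)y^{a-b}q^{a-c/24}$. The point $y=q^{-1/2}$ lies in the
region of absolute convergence, so
\begin{equation}\label{Eq:H}
H(u,v)=\prod_{r\ge1}(1-q^r)^c\sum_{a,b\ge0}T_{a,b}(u,v)q^{(a+b)/2}.
\end{equation}

\begin{lemma}\label{Lem:mod}
If $u\in V_{[k]}$ and $v\in V_{[l]}$, then $G(u,v)\in M_{k+l+c/2}(2)$ and
$G(u,v)^S=H(u,v)$.
\end{lemma}

\begin{proof}
Set $\kappa=k+l+c/2$ and $\Phi(z,\tau)=\eta(\tau)^cF(u,v;z,\tau)$. Let
$\gamma\in SL_2(\Z)$ have lower row $(C,D)$. The coefficient of $z^{-m-1}$ in
$\Phi$ is a modular form of weight $\kappa-m-1$, by Theorem \ref{Thm:Zhu} and
Proposition \ref{Prop:two} (2). Therefore
\[
\Phi(z,\gamma\tau)=(C\tau+D)^\kappa\,\Phi\bigl((C\tau+D)z,\tau\bigr)
\]
near $z=0$, and hence for all $z$. Put $z=1/2$. Modulo $\Z+\Z\tau$, the point
$(C\tau+D)/2$ equals $1/2$ if $\gamma\in\Gamma_0(2)$, and equals $-\tau/2$ if
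$(C,D)=(1,0)$. This gives both transformation laws. Holomorphy at the two cusps
follows from \eqref{Eq:G} and \eqref{Eq:H}.
\end{proof}

\begin{lemma}\label{Lem:orders}
Let $w\in K_m$ and $v\in V_{[l]}$ with $l\le m$. Then
\[
\ord G(w,v)\ge\frac{m-l}{2},\qquad \ord H(w,v)\ge\frac m2 .
\]
If $l=m$, then the constant term of $G(w,v)$ is $4^{-m}\langle w|v\rangle$.
\end{lemma}

\begin{proof}
The homogeneous components of $v$ have weight at most $l$. By Proposition
\ref{Prop:vanish} (2), $f_a=0$ when $2a+l<m$. By Proposition \ref{Prop:vanish}
(1), $T_{a,b}(w,v)=0$ when $a+b<m$. The two inequalities now follow from
\eqref{Eq:G} and \eqref{Eq:H}.

If $l=m$, then Proposition \ref{Prop:vanish} (2) and (3) give
$f_0(y)=(-1)^m\langle w|v\rangle y^m(y-1)^{-2m}$. Evaluating at $y=-1$, we obtain
the last assertion.
\end{proof}

\subsection{A valence inequality for polynomials}
Let $s$ be an indeterminate. By a \emph{modular polynomial of weight $k$}, we mean
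\[
P=\sum_{i=0}^jp_is^i,\qquad p_i\in M_{k-2i}(2).
\]
We put $P^S=\sum_ip_i^Ss^i$. We extend $\ord$ to $\C[[q^{1/2}]][s]$ by
\[
\ord\Bigl(\sum_{i,r}\alpha_{i,r}(s-1)^iq^r\Bigr)
=\min\{i+r\mid\alpha_{i,r}\ne0\}.
\]
The order of a product is the sum of the orders.

\begin{proposition}\label{Prop:valence}
Let $P$ be a non-zero modular polynomial of weight $k$ and degree $j$. Then
\[
\ord P+2\ord P^S\le\frac{k+6j}{4}.
\]
\end{proposition}

\begin{proof}
We use induction on $j$. Consider
\[
f=E_4^j\,P(E_6/E_4)=\sum_{i=0}^jp_iE_6^iE_4^{j-i}\in M_{k+4j}(2).
\]
Since $E_4$ and $E_6$ have level one, $f^S=E_4^jP^S(E_6/E_4)$. Since
$E_6/E_4-1\in q\C[[q]]$, we have $\ord f\ge\ord P$ and $\ord f^S\ge\ord P^S$. If
$f\ne0$, the assertion follows from \eqref{Eq:val}. This covers the case $j=0$.

Suppose that $f=0$. Then $P=(E_4s-E_6)Q$, where $Q=\sum_{i=0}^{j-1}g_is^i$ has
meromorphic coefficients. With $g_{-1}=g_j=0$, we have
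\[
p_i=E_4g_{i-1}-E_6g_i\qquad(0\le i\le j).
\]
Solving these equations from $i=j$ downward, we see that $g_i$ is a holomorphic
modular form for $\Gamma_0(2)$ divided by a power of $E_4$, and that it has
weight $k-6-2i$. Solving from $i=0$ upward gives the same statement with $E_6$ in
place of $E_4$. The forms $E_4$ and $E_6$ have no common zero on $\HH$, and
neither vanishes at a cusp. Hence $g_i\in M_{k-6-2i}(2)$. Thus $Q$ is a modular
polynomial of weight $k-6$ and degree $j-1$.

Finally, $P^S=(E_4s-E_6)Q^S$ and $\ord(E_4s-E_6)=1$. By induction,
\[
\ord P+2\ord P^S=3+\ord Q+2\ord Q^S
\le3+\frac{k-6+6(j-1)}{4}=\frac{k+6j}{4}. \qedhere
\]
\end{proof}

\section{The $C_2$-algebra of a holomorphic VOA}

We now combine the results of Sections 3 and 4.

\begin{proof}[Proof of Theorem \ref{Thm:C2}]
Let $w$ be a non-zero vector in $K_n$. We have to show that $n\le c/4$.

Set $w_i=L(2)^iw$, and let $j$ be the largest integer with $w_j\ne0$. By Lemma
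\ref{Lem:K},
\[
w_i\in K_{n-2i}\qquad\text{and}\qquad u_i:=e^{-L(2)/12}w_i\in V_{[n-2i]}.
\]
The form is non-degenerate on $V_{n-2j}$, and $V_{[n-2j]}$ projects onto this
space. So we can choose $v\in V_{[n-2j]}$ with $\langle w_j|v\rangle\ne0$. Define
\[
P=\sum_{i=0}^j\frac{s^i}{12^i\,i!}\,G(u_i,v).
\]
By Lemma \ref{Lem:mod}, $P$ is a modular polynomial of weight $k=2n-2j+c/2$, and
$P^S$ is given by the same formula with $H$ in place of $G$.

Since $\sum_i s^iu_i/(12^i\,i!)=e^{(s-1)L(2)/12}w$, bilinearity gives
\[
P=\sum_{i=0}^j\frac{(s-1)^i}{12^i\,i!}\,G(w_i,v),\qquad
P^S=\sum_{i=0}^j\frac{(s-1)^i}{12^i\,i!}\,H(w_i,v).
\]
By Lemma \ref{Lem:orders}, we have $\ord G(w_i,v)\ge j-i$,
$\ord H(w_i,v)\ge n/2-i$ and $G(w_j,v)\ne0$. Hence $P$ has degree $j$, and
\[
\ord P\ge j,\qquad\ord P^S\ge n/2 .
\]
Proposition \ref{Prop:valence} now yields
\[
j+n\le\frac{(2n-2j+c/2)+6j}{4}=j+\frac n2+\frac c8 ,
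\]
that is, $n\le c/4$.

For $n>c/4$, the space $V_n$ is therefore spanned by vectors $a_{(-2)}b$ with
$\wt a+\wt b=n-1$. Strong generation by $V_{\le c/4}$ follows by induction on
$n$.

It remains to prove sharpness. Let $U=V_{E_8}$. Then $C_2(U)\cap U_2=L(-1)U_1$.
This space is orthogonal to the conformal vector $\omega_U$, whereas
$\langle\omega_U|\omega_U\rangle=4$. Hence $\omega_U\notin C_2(U)$. For any two
VOAs $A$ and $B$, we have
\[
C_2(A\otimes B)\subset C_2(A)\otimes B+A\otimes C_2(B),
\]
because $(a\otimes b)_{(-2)}=\sum_{i+i'=-3}a_{(i)}\otimes b_{(i')}$. It follows
that $\omega_U^{\otimes c/8}$, which has weight $c/4$, does not belong to
$C_2(U^{\otimes c/8})$.
\end{proof}

\begin{remark}
The second case in the proof of Proposition \ref{Prop:valence} does occur. For
$V=V_{E_8}$, $w=\omega$ and $v=\1$, the polynomial above is $P=(E_4s-E_6)/3$.
\end{remark}

\section{Uniqueness of a holomorphic VOA with a given truncation}

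In this section, we extend isomorphisms of truncations one weight at a time.

\subsection{Comparison of four-point functions}
Let $V$ and $V'$ be self-dual VOAs of CFT-type. Let $\varphi$ be a graded linear
isometry from some of the weight spaces of $V$ onto the corresponding weight
spaces of $V'$. We call a triple $(h,h',h'')$ of weights \emph{good} if $\varphi$
is defined in these three weights and
\[
\varphi(u_{(i)}v)=\varphi(u)_{(i)}\varphi(v)\qquad
(u\in V_h,\ v\in V_{h'},\ i=h+h'-h''-1).
\]

\begin{lemma}\label{Lem:four}
Let $v^1,\dots,v^4$ be vectors of weights $h_1,\dots,h_4$ on which $\varphi$ is
defined, and let $n$ be an integer with $h_1+h_2+h_3+h_4<3n$. Assume that every
permutation of $(h_k,h_l,r)$ is good whenever $k\ne l$ and $0\le r<n$. Then, for
all integers $i,i'$, the numbers
\[
\langle v^1|v^2_{(i)}v^3_{(i')}v^4\rangle\qquad\text{and}\qquad
\langle v^1|(v^2_{(i)}v^3)_{(i')}v^4\rangle
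\]
are unchanged when each $v^k$ is replaced by $\varphi(v^k)$.
\end{lemma}

\begin{proof}
Let $f(z)$ be the rational function $\langle v^1|Y(v^2,z)Y(v^3,1)v^4\rangle$, and
let $g(z)$ be the corresponding function for the vectors $\varphi(v^k)$. Both are
regular outside $\{0,1,\infty\}$. Let $\mathrm{pr}_r$ be the projection onto
$V_r$. The expansions of $f$ at $\infty$, $0$ and $1$ are, respectively,
\begin{gather*}
\sum_{r\ge0}\langle v^1|Y(v^2,1)\,\mathrm{pr}_rY(v^3,1)v^4\rangle\,
z^{h_1-h_2-r},\\
\sum_{r\ge0}\langle v^1|Y(v^3,1)\,\mathrm{pr}_rY(v^2,1)v^4\rangle\,
z^{r-h_2-h_4},\\
\sum_{r\ge0}\langle v^1|Y(\mathrm{pr}_rY(v^2,1)v^3,1)v^4\rangle\,
(z-1)^{r-h_2-h_3}.
\end{gather*}
By assumption, the terms with $r<n$ are the same for $f$ and $g$. Hence
\[
z^{h_2+h_4-n}(z-1)^{h_2+h_3-n}\bigl(f(z)-g(z)\bigr)
\]
is a polynomial of degree at most $h_1+h_2+h_3+h_4-3n<0$. Therefore $f=g$. Each
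number in the statement is either zero for reasons of weight or a coefficient of
the first or the third expansion.
\end{proof}

\subsection{Main theorem}

\begin{proposition}\label{Prop:ext}
Let $V$ and $V'$ be self-dual VOAs of CFT-type. Let $n\ge3$, and assume that
$V_n\subset C_2(V)$ and $V'_n\subset C_2(V')$. Then every isomorphism of
truncations $\varphi\colon V_{\le n-1}\to V'_{\le n-1}$ extends uniquely to an
isomorphism of truncations $V_{\le n}\to V'_{\le n}$.
\end{proposition}

\begin{proof}
The map $\varphi$ commutes with $L(1)=\omega_{(2)}$. It is an isometry, by
\eqref{Eq:adj} and the identity
$\langle u|v\rangle=\langle\1|u_{(-1)}^*v\rangle$. All triples of weights less
than $n$ are good.

We first define $\varphi$ on $V_n$. Set
$D=\bigoplus_{h+h'=n-1}V_h\otimes V_{h'}$. By assumption, the maps
\begin{align*}
\pi&\colon D\to V_n,& a\otimes b&\mapsto a_{(-2)}b,\\
\pi'&\colon D\to V'_n,& a\otimes b&\mapsto\varphi(a)_{(-2)}\varphi(b)
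\end{align*}
are surjective. By \eqref{Eq:adj}, for $\xi\in V_n$ we have
\begin{equation}\label{Eq:pair}
\langle a_{(-2)}b|\xi\rangle=(-1)^{\wt a}\sum_{l\ge0}\frac1{l!}
\bigl\langle b\big|(L(1)^la)_{(2\wt a-l)}\xi\bigr\rangle .
\end{equation}
Take $\xi=\pi(a'\otimes b')$. Each term on the right then involves four vectors
of weight less than $n$, whose weights add up to at most $2n-2$. By Lemma
\ref{Lem:four},
\[
\langle\pi(d)|\pi(d')\rangle=\langle\pi'(d)|\pi'(d')\rangle\qquad(d,d'\in D).
\]
The forms on $V_n$ and $V'_n$ are non-degenerate, so $\ker\pi=\ker\pi'$. Hence
the rule $\varphi\circ\pi=\pi'$ defines a bijective isometry $V_n\to V'_n$. Any
extension of $\varphi$ must satisfy this rule, which proves uniqueness.

Next we show that all triples of weights at most $n$ are good. We use induction
on the number $t$ of entries equal to $n$; the case $t=0$ is known. Let $t\ge1$.
Since $\varphi$ is a bijective isometry, it suffices to prove
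\begin{equation}\label{Eq:three}
\langle x|u_{(i)}v\rangle=\langle\varphi(x)|\varphi(u)_{(i)}\varphi(v)\rangle
\end{equation}
for homogeneous $x,u,v\in V_{\le n}$ of which exactly $t$ have weight $n$.

Choose one of these $t$ vectors. By linearity, we may assume that it is
$a_{(-2)}b$ with $\wt a+\wt b=n-1$, so that its image is
$\varphi(a)_{(-2)}\varphi(b)$. If it is $v$ or $u$, then the left side of
\eqref{Eq:three} is $\langle x|u_{(i)}a_{(-2)}b\rangle$ or
$\langle x|(a_{(-2)}b)_{(i)}v\rangle$. If it is $x$, we apply \eqref{Eq:pair}
with $\xi=u_{(i)}v$. In each case we obtain a linear combination of the numbers
in Lemma \ref{Lem:four}, and the right side of \eqref{Eq:three} is the same
combination for the images under $\varphi$.

In every term, the four weights add up to at most $(n-1)+2n<3n$, and exactly
$t-1$ of them equal $n$. The triples required in Lemma \ref{Lem:four} therefore
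have at most $t-1$ entries equal to $n$, and they are good by induction. This
proves \eqref{Eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (1)]
Note that $c/4\ge2$. By Theorem \ref{Thm:C2}, the hypotheses of Proposition
\ref{Prop:ext} hold for every $n>c/4$. Applying the proposition successively, we
obtain a unique extension to $V$. It is bijective and preserves $\1$, $\omega$
and all products.
\end{proof}

\begin{corollary}
Let $V$ be a strongly regular holomorphic VOA of central charge $c>0$. Then
restriction identifies $\Aut(V)$ with the automorphism group of the truncation
$V_{\le c/4}$.
\end{corollary}

Thus the existence and the conjugacy of automorphisms, which are the inputs of
the reverse orbifold construction, can be decided on the finite-dimensional space
$V_{\le c/4}$.

\section{Holomorphic VOAs which agree in low weights}

In this section, we show that the bound in Theorem \ref{Thm:main} (1) has the
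correct order of growth.

As in \cite{CS}, write $D_8^*/D_8=\{[0],[1],[2],[3]\}\cong\Z_2\times\Z_2$. The
minimal norms of these classes are $0,2,1,2$, respectively. Consider the
following subsets of $(D_8^*/D_8)^2$:
\begin{align*}
X_0&=\{[00],[11]\},& X_1&=\{[23],[32]\},\\
Y_0&=\{[22],[33]\},& Y_1&=\{[10],[01]\}.
\end{align*}
With indices read modulo $2$, we have $X_i+X_j=Y_i+Y_j=X_{i+j}$ and
$X_i+Y_j=Y_{i+j}$. Vectors in the classes of $X_1$ have odd norm, and vectors in
the other classes have even norm.

Let $k\ge3$ and $\delta\in\{0,1\}$. Let $M$ be the overlattice of $D_8^{2k}$
whose glue code is the union of the sets $X_{e_1}\times\dots\times X_{e_k}$ with
$\sum e_i$ even. Let $L_\delta$ be the lattice obtained from $M$ by adding the
sets $Y_{e_1}\times\dots\times Y_{e_k}$ with $\sum e_i\equiv\delta\pmod2$.

\begin{lemma}\label{Lem:lat}
The lattices $L_0$ and $L_1$ are even and unimodular of rank $16k$, with root
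system $D_8^{2k}$. They are not isometric. Every vector in $L_\delta\setminus M$
has norm at least $2k$.
\end{lemma}

\begin{proof}
The rules above show that the glue code of $L_\delta$ is a group and that all
norms are even. The code has order $4^k$ and $\det D_8^{2k}=4^{2k}$, so
$L_\delta$ is unimodular. Each class in $Y_0\cup Y_1$ has minimal norm at least
$2$, which gives the last assertion. The non-zero glue classes of $M$ have
minimal norm at least $4$. Hence the roots of $L_\delta$ are those of $D_8^{2k}$.

An isometry $L_0\to L_1$ would therefore permute the components $D_8$. It would
preserve the class $[22\cdots2]$, since $[2]$ is the only class of minimal norm
$1$. But this class belongs to the glue code of $L_0$ and not to that of $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (2)]
Set $k=\lfloor c/16\rfloor\ge3$. If $c=16k$, we use the lattices $M$, $L_0$ and
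$L_1$ above. If $c=16k+8$, we add an orthogonal summand $E_8$ to each of them.
The two unimodular lattices remain non-isometric, because an isometry preserves
the unique root component of type $E_8$.

The lattice VOAs $V_{L_0}$ and $V_{L_1}$ are strongly regular and holomorphic, of
central charge $c$. By Lemma \ref{Lem:lat}, each coincides with its subVOA $V_M$
in weights less than $k$. Hence their truncations at weight $k-1$ are isomorphic.

On the other hand, a lattice $L$ is recovered from $V_L$ as the set of weights of
a Cartan subalgebra of $(V_L)_1$, with the form induced by the product
$a_{(1)}b$. All Cartan subalgebras are conjugate under inner automorphisms.
Therefore $V_{L_0}\not\cong V_{L_1}$.
\end{proof}

\begin{remark}
For the even unimodular lattice $D_c^+$, all vectors of weight less than $c/8$
lie in the proper subVOA $V_{D_c}$. So the optimal bound for the weights of
generators lies between $c/8$ and $c/4$. We do not know its exact value.
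\end{remark}

\end{document}
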